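\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{fullpage}
\usepackage{enumitem}
\setlist[enumerate]{label=\textnormal{(\arabic*)}}
\usepackage[colorlinks]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lin}{Lin}
\DeclareMathOperator{\Hom}{Hom}
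\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{Piecewise linear embeddings, tropical generators, and optimal faithful tropicalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many rational functions are needed to tropicalize faithfully a skeleton of an algebraic variety over an algebraically closed non-Archimedean field. For a skeleton of dimension $s$, we prove that $2s+1$ functions always suffice and that this number is optimal. The same functions can be chosen to generate the semifield of tropical functions on the skeleton. Bounds depending only on the dimension were previously known for curves, by a theorem of Baker and Rabinoff. More precisely, we show that the only obstruction is topological: for $n>s$, a compact skeleton has a faithful tropicalization in $\RR^n$ if and only if it embeds piecewise linearly in $\RR^n$. As applications, every compact skeleton of a smooth projective $d$-fold is faithfully tropicalized by a closed immersion in $\PP^{2d+1}$, and the canonical skeleton of an abelian variety of toric rank $r\geq1$ requires exactly $r+1$ functions.
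\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

We fix an algebraically closed field $K$ with a nontrivial valuation $\val\colon K^\times\to\RR$, and write $\Gamma$ for its value group. Let $X$ be an integral variety of dimension $d$ over $K$, with function field $K(X)$.

A \emph{skeleton} $S$ of $X$ is a polyhedral set of real valuations on $K(X)$. The basic examples are the dual complexes of strictly semistable models and pairs, embedded in the Berkovich analytification, and the canonical skeleta of abelian varieties. Section~\ref{sec:skeleta} gives the precise definition, which allows unbounded faces. Every $f\in K(X)^\times$ defines a piecewise linear function with integer slopes
\[
\trop(f)\colon S\to\RR,\qquad x\mapsto \val_x(f).
\]
These functions form a group $\cT(S)$ which is stable under taking minima. With $\infty$ adjoined, it is the \emph{tropical function field} of $S$.

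Functions $f_1,\dots,f_n\in K(X)^\times$ \emph{faithfully tropicalize} $S$ if the map
\[
(\trop(f_1),\dots,\trop(f_n))\colon S\to\RR^n
\]
is a homeomorphism onto its image and preserves the integral structure. They \emph{generate} $\cT(S)$ if all elements of $\cT(S)$ can be obtained from the $\trop(f_i)$ and the constants in $\Gamma$ by addition, subtraction and minimum.

Faithful tropicalizations exist by work of Baker, Payne and Rabinoff \cite{BPR16} for curves, and of Gubler, Rabinoff and Werner \cite{GRW16} in general. Finite generating sets exist by work of Song \cite{Son21} for tropical curves, and of Ducros, Hrushovski, Loeser and Ye \cite{DHLY} and Amini, Kawaguchi and Song \cite{AKS} in general. None of these results bounds the number of functions in terms of the dimension. Our first theorem supplies such a bound, and it is the one familiar from Whitney's embedding theorem.

\begin{Theorem}[Whitney bound]\label{thm:whitney}
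Let $S$ be a skeleton of dimension $s$. There are $2s+1$ functions in $K(X)^\times$ which faithfully tropicalize $S$ and generate $\cT(S)$.

If $K$ is complete, then for every $d\geq1$ there is a smooth projective variety of dimension $d$ with a compact skeleton of dimension $d$ on which no $2d$ rational functions have injective tropicalization.
\end{Theorem}

For curves, Baker and Rabinoff \cite[\S8]{BR15} obtained a faithful tropicalization by three functions, through an explicit construction on each edge of the skeleton. Gunn and Jell \cite{GJ19} proved a stronger result for Mumford curves, and Cartwright, Dudzik, Manjunath and Yao \cite{CDMY} studied the related problem of embedding abstract tropical curves. In higher dimension, the effective results of Kawaguchi and Yamaki \cite{KY16,KY24} control the linear system from which the functions are taken. To our knowledge, no bound on their number depending only on $d$ was known for any $d\geq2$.

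\smallskip

The second theorem treats each skeleton individually. A skeleton has a natural piecewise linear (PL) structure, and a metric which is well defined up to bi-Lipschitz equivalence. The metric matters only when $S$ is unbounded.

\begin{Theorem}[Embedding criterion]\label{thm:criterion}
Let $S$ be a skeleton of dimension $s$, and let $n>s$. The following are equivalent.
\begin{enumerate}
\item There is a bi-Lipschitz PL embedding $S\to\RR^n$.
\item There are $n$ functions in $K(X)^\times$ which generate $\cT(S)$.
\end{enumerate}
Any functions as in \textup{(2)} faithfully tropicalize $S$. If $S$ is compact, the two conditions are also equivalent to each of the following.
\begin{enumerate}[resume]
\item There is a PL embedding $S\to\RR^n$.
\item There are $n$ functions in $K(X)^\times$ which faithfully tropicalize $S$.
\end{enumerate}
\end{Theorem}

Thus, for compact $S$ and in positive codimension, neither the integral structure of $S$, nor the sizes of its faces, nor the geometry of $X$ imposes any condition. The functions can moreover be taken as the coordinates of a good projective model.

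\begin{Theorem}[Projective models]\label{thm:projective}
Suppose that $X$ is projective and that $S$ is a compact skeleton.
\begin{enumerate}
\item If $n>d$ and $S$ has a PL embedding in $\RR^n$, then there is a finite morphism $X\to\PP^n$, birational onto its image, whose affine coordinates faithfully tropicalize $S$.
\item If $X$ is smooth, then there is a closed immersion $X\to\PP^{2d+1}$ whose affine coordinates faithfully tropicalize $S$.
\end{enumerate}
\end{Theorem}

Known facts of PL topology now give exact answers in particular cases.

\begin{Corollary}\label{cor:examples}
\leavevmode
\begin{enumerate}
\item A compact skeleton of dimension one can be faithfully tropicalized by two functions if and only if it is a planar graph.
\item If $S$ is a PL sphere of dimension $s\geq1$, the least number of functions which faithfully tropicalize $S$ is $s+1$.
\item Let $K$ be complete, and let $A$ be an abelian variety of dimension $g$ and toric rank $r\geq1$. The least number of functions which faithfully tropicalize the canonical skeleton of $A$ is $r+1$. Moreover, $A$ is birational to a hypersurface in $\PP^{g+1}$ whose affine coordinates faithfully tropicalize this skeleton.
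\end{enumerate}
\end{Corollary}

The lifting theorems of \cite{DHLY} and \cite{AKS} identify $\cT(S)$ with the group $\cR(P)$ of tropical rational functions on a $\Gamma$-rational polyhedral set $P\subseteq\RR^N$ (see Section~\ref{sec:polyhedral}). They reduce Theorem~\ref{thm:criterion} to the following statement, whose proof takes up most of the paper.

\begin{Theorem}\label{thm:polyhedral}
Let $\Gamma\subseteq\RR$ be a nonzero divisible subgroup, let $P\subseteq\RR^N$ be a $\Gamma$-rational polyhedral set of dimension $s$, and let $n>s$. Then $\cR(P)$ is generated over $\Gamma$ by $n$ elements if and only if there is a bi-Lipschitz PL embedding $P\to\RR^n$.
\end{Theorem}

The classical method of generic projection does not prove this, even when $n\geq2s+1$. For example, let $P\subseteq\RR^N$ be the union of the lines spanned by the nonzero vectors in $\{0,1\}^N$. If $n<N$, every integer $n\times N$ matrix annihilates one of these primitive vectors modulo $2$. So no linear map to $\RR^n$ preserves the integral structure, although $P$ has dimension one. We remove obstructions of this kind one prime at a time, using nonlinear maps, and then pass from the individual primes to $\ZZ$ by a sieve.

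\smallskip

We note two limits of the results. The case $n=s$ is not treated. When $S$ has a bi-Lipschitz PL embedding in $\RR^s$, we only obtain that the least number of generators is $s$ or $s+1$; in all other cases Theorem~\ref{thm:criterion} determines this number. Also, we do not bound the degrees of the functions, and we make no claim about the part of the tropicalization of $X$ that does not come from $S$.

\smallskip

Section~\ref{sec:polyhedral} contains the polyhedral preliminaries, and Section~\ref{sec:skeleta} recalls what we need about skeleta. We prove Theorem~\ref{thm:polyhedral} in Section~\ref{sec:embedding}, and deduce the other statements in Section~\ref{sec:applications}.

\section{Polyhedral sets}\label{sec:polyhedral}

In this section and in Section~\ref{sec:embedding}, $\Gamma$ is any nonzero divisible subgroup of $\RR$. We equip $\RR^N$ with the maximum norm $|\cdot|$. Polyhedra are closed, convex and nonempty, and may be unbounded.

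\subsection{Piecewise linear maps}
A \emph{polyhedral set} is a nonempty finite union of polyhedra. A map on a polyhedral set $P$ is \emph{PL} if $P$ is a finite union of polyhedra, called \emph{pieces}, on each of which the map is affine. The pieces may overlap. A \emph{PL embedding} is an injective PL map. Its inverse is again PL.

For a polyhedron $\sigma=\{\ell_1\geq0,\dots,\ell_k\geq0\}$, with the $\ell_j$ affine, we set
\[
\delta_\sigma=\max(0,-\ell_1,\dots,-\ell_k).
\]
Hoffman's theorem \cite{Hof52} states that there is $C>0$ such that
\begin{equation}\label{eq:hoffman}
C^{-1}\delta_\sigma\leq\dist(\,\cdot\,,\sigma)\leq C\,\delta_\sigma\qquad\text{on }\RR^N.
\end{equation}
If two polyhedra $\sigma$ and $\tau$ meet, we may take $\delta_{\sigma\cap\tau}=\max(\delta_\sigma,\delta_\tau)$. Hence, for some constant $C'$,
\begin{equation}\label{eq:meet}
\dist(x,\sigma\cap\tau)\leq C'\,\delta_\tau(x)\qquad\text{for all }x\in\sigma.
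\end{equation}
If they are disjoint, then $\sigma-\tau$ is a polyhedron not containing the origin, so
\begin{equation}\label{eq:disjoint}
\dist(\sigma,\tau)>0\qquad\text{and}\qquad\inf_\sigma\delta_\tau>0.
\end{equation}

\begin{Lemma}\label{lem:lipschitz}
A PL map is Lipschitz if it is bounded, or if its pieces meet pairwise. In particular, a PL embedding is bi-Lipschitz if its domain is compact, or if its pieces are cones on which it is linear.
\end{Lemma}

\begin{proof}
Let $x\in\sigma$ and $y\in\tau$, where $\sigma,\tau$ are pieces of the map $F$. If $\sigma$ and $\tau$ meet, then \eqref{eq:hoffman} and \eqref{eq:meet} give $z\in\sigma\cap\tau$ with $|x-z|\leq C|x-y|$, for a constant $C$. We bound $|F(x)-F(y)|$ by passing through $F(z)$. If they are disjoint, we use \eqref{eq:disjoint} and the boundedness of $F$. The last assertion follows by applying this to $F$ and to its inverse.
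\end{proof}

\subsection{Tropical rational functions}
An \emph{integral affine function} on $\RR^N$ is a function $x\mapsto\langle m,x\rangle+c$ with $m\in\ZZ^N$ and $c\in\Gamma$. A polyhedron is \emph{$\Gamma$-rational} if it is defined by inequalities $\ell\geq0$ with $\ell$ integral affine. A \emph{$\Gamma$-rational polyhedral set} is a nonempty finite union of such polyhedra. Since $\Gamma$ is a $\QQ$-vector space, Fourier--Motzkin elimination shows that a $\Gamma$-rational polyhedron contains a point of $\Gamma^N$, and that its image under an integral affine map is $\Gamma$-rational. A map is \emph{integral PL} if it is integral affine on each of finitely many $\Gamma$-rational pieces.

Let $\cR(\RR^N)$ be the smallest group of functions on $\RR^N$ which contains the integral affine functions and is stable under $\min$, and hence under $\max$. For a $\Gamma$-rational polyhedral set $P\subseteq\RR^N$, let $\cR(P)$ be the group of restrictions to $P$. The components of $F\in\cR(P)^n$ \emph{generate $\cR(P)$ over $\Gamma$} if
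\[
\cR(P)=\{\phi\circ F\mid\phi\in\cR(\RR^n)\}.
\]
This is the same as generating the semifield $(\cR(P)\cup\{\infty\},\min,+)$ over $\Gamma\cup\{\infty\}$.

The next lemma is known: see \cite[\S3]{DHLY}, and \cite[Theorem~1.4]{AKS} for a version with $\Gamma=\QQ$. We include a short proof.

\begin{Lemma}\label{lem:rat}
A function on $P$ belongs to $\cR(P)$ if and only if it is integral PL and Lipschitz.
\end{Lemma}

\begin{proof}
Both properties are preserved by sums, differences and minima, so they are necessary. Conversely, let $f$ be Lipschitz and equal to an integral affine function $\ell_\sigma$ on each $\Gamma$-rational piece $\sigma$. The function $f-\ell_\sigma$ is Lipschitz on $P$ and vanishes on $\sigma$. By \eqref{eq:hoffman}, there is an integer $k$ with $f\leq\ell_\sigma+k\delta_\sigma$ on $P$ for all $\sigma$. Equality holds on $\sigma$, so $f=\min_\sigma(\ell_\sigma+k\delta_\sigma)$.
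\end{proof}

\subsection{Unimodular maps and generators}
For a $\Gamma$-rational polyhedron $\sigma$, let $\Lin(\sigma)$ be the linear space parallel to its affine hull, and let $N_\sigma=\Lin(\sigma)\cap\ZZ^N$. A map $F\colon\sigma\to\RR^n$ which is integral affine has a linear part $dF\colon N_\sigma\to\ZZ^n$.

\begin{Definition}\label{def:unimodular}
Let $p$ be a prime. An integral PL map $F\colon P\to\RR^n$ is \emph{$p$-unimodular} if its $\Gamma$-rational pieces $\sigma$ can be chosen so that all the maps $dF\colon N_\sigma\to\ZZ^n$ are injective modulo $p$. It is \emph{unimodular} if one choice of pieces works for all primes. Equivalently, each $dF$ identifies $N_\sigma$ with a direct summand of $\ZZ^n$.
\end{Definition}

If $\tau\subseteq\sigma$ are $\Gamma$-rational polyhedra, then $N_\tau$ is a direct summand of $N_\sigma$. So these conditions persist when the pieces are refined.

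\begin{Proposition}\label{prop:generators}
The components of $F\in\cR(P)^n$ generate $\cR(P)$ over $\Gamma$ if and only if $F$ is unimodular and bi-Lipschitz.
\end{Proposition}

\begin{proof}
The components generate if and only if $\phi\circ F=\id_P$ for some $\phi\in\cR(\RR^n)^N$.

Suppose that $\phi$ exists. It is Lipschitz, so $F$ is bi-Lipschitz. Refine the pieces $\sigma$ of $F$ so that $\phi$ is integral affine on each $F(\sigma)$. Then $d\phi\circ dF$ is the inclusion $N_\sigma\subseteq\ZZ^N$, which is injective modulo every prime. Hence $F$ is unimodular.

Conversely, let $F$ be unimodular and bi-Lipschitz. For a piece $\sigma$, choose $a\in\sigma\cap\Gamma^N$ and a left inverse $B\colon\ZZ^n\to N_\sigma$ of $dF$. On the $\Gamma$-rational polyhedron $F(\sigma)$ we have $F^{-1}(y)=a+B(y-F(a))$. Thus $F^{-1}$ is integral PL and Lipschitz on $F(P)$. By Lemma~\ref{lem:rat}, it is the restriction of some $\phi\in\cR(\RR^n)^N$.
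\end{proof}

\section{Skeleta}\label{sec:skeleta}

\subsection{Charts and faithful tropicalization}
Let $X^{\val}$ be the set of real valuations on $K(X)$ which extend $\val$, with the topology of pointwise convergence. For complete $K$, this is the part of the Berkovich analytification \cite{Ber90} lying over the generic point of $X$. Given $S\subseteq X^{\val}$, let $\cT(S)$ be the group of functions $\trop(f)$ on $S$, for $f\in K(X)^\times$. For a tuple $f=(f_1,\dots,f_n)$, we write $\trop(f)\colon S\to\RR^n$ for the map with components $\trop(f_i)$.

\begin{Definition}\label{def:skeleton}
A subset $S\subseteq X^{\val}$ is a \emph{skeleton} if there is a tuple $u\in(K(X)^\times)^N$ such that $\trop(u)$ is a homeomorphism from $S$ onto a $\Gamma$-rational polyhedral set $P\subseteq\RR^N$, and
\[
\cT(S)=\{\phi\circ\trop(u)\mid\phi\in\cR(P)\}.
\]
We call $\trop(u)\colon S\to P$ a \emph{chart}.
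\end{Definition}

By Proposition~\ref{prop:generators}, two charts differ by a unimodular bi-Lipschitz homeomorphism. The dimension of $S$, and the notions of PL, bi-Lipschitz and unimodular maps on $S$, are therefore independent of the chart. We have $\dim S\leq d$, because $P$ lies in the tropicalization of a variety of dimension at most $d$ \cite{BG84}. As in \cite{GRW16}, a tuple $f$ \emph{faithfully tropicalizes} $S$ if $\trop(f)$ is unimodular and is a homeomorphism onto its image.

\subsection{The lifting theorems}
The following two results show that the usual skeleta satisfy Definition~\ref{def:skeleton}. Let $\Sigma_d$ denote the set of monomial valuations on the torus $\mathbb G_m^d$.

\begin{Theorem}[{Ducros--Hrushovski--Loeser--Ye \cite[Main Theorem]{DHLY}}]\label{thm:DHLY}
Assume that $K$ is complete. Let $\varphi_1,\dots,\varphi_m$ be quasi-finite maps from a dense open subset of $X$ to $\mathbb G_m^d$. Let $S$ be a subset of $\bigcup_j\varphi_j^{-1}(\Sigma_d)$ defined by a Boolean combination of inequalities between tropicalizations of rational functions. Then there is a tuple $u$ such that $\trop(u)$ identifies $S$ with a Boolean combination of $\Gamma$-rational polyhedra. Moreover, $\cT(S)$ is stable under $\min$ and $\max$, and is generated by the $\trop(u_i)$ and the constants.
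\end{Theorem}

If such a set $S$ is nonempty and compact, then $\trop(u)$ is a homeomorphism onto a closed set, and $S$ is a skeleton. This covers the skeleta of proper strictly semistable or strictly polystable models \cite{Ber99}; the maps $\varphi_j$ come from the \'etale charts of the model (see \cite[\S1.1]{DHLY}). It also covers the canonical skeleton of an abelian variety \cite[\S6.5]{Ber90}. That skeleton is locally a preimage of $\Sigma_d$ under invertible analytic functions, which can be approximated by rational ones. In these examples the functions $\trop(f)$ are piecewise linear for the usual polyhedral structure, so the charts induce the usual PL structure.

\begin{Theorem}[{Amini--Kawaguchi--Song \cite[Theorems 1.1 and 1.4, Proposition 5.1]{AKS}}]\label{thm:AKS}
Let $K$ be an algebraic closure of a complete discretely valued field $K_0$. Let $(\mathscr X,\mathcal H)$ be a projective strictly semistable pair over the valuation ring of $K_0$, with geometrically connected generic fiber, and let $X=\mathscr X_K$. Assume that the connected components of all intersections of components of $\mathcal H$ are geometrically connected. Then $\mathrm{Sk}(\mathscr X,\mathcal H)$ is a skeleton of $X$ in the sense of Definition~\ref{def:skeleton}.
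\end{Theorem}

In this case the skeleton is in general unbounded, and $\cT(S)$ consists of the integral PL functions whose slopes at infinity agree along parallel half-lines.

\section{The embedding theorem}\label{sec:embedding}

In this section we prove Theorem~\ref{thm:polyhedral}. Fix a $\Gamma$-rational polyhedral set $P\subseteq\RR^N$ of dimension $s$ which has a bi-Lipschitz PL embedding in $\RR^n$. By Proposition~\ref{prop:generators}, we have to find $F\in\cR(P)^n$ which is bi-Lipschitz and unimodular.

We first satisfy these requirements separately. We construct
\begin{enumerate}
\item[(i)] a map $G\in\cR(P)^n$ which is bi-Lipschitz, but need not be unimodular at any prime;
\item[(ii)] for each prime $p$, a map $H_p\in\cR(P)^n$ which is $p$-unimodular, but need not be injective.
\end{enumerate}
We then take
\begin{equation}\label{eq:ansatz}
F(x)=a_0\,G(x)+\sum_{p\in L}a_p\,H_p(x)+Ax,
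\end{equation}
where $L$ is a finite set of primes, the $a_0,a_p$ are integers, and $A$ is an integer matrix. A dominant coefficient $a_0$ makes $F$ bi-Lipschitz. The hypothesis $n>s$ enters only at the last step, where it allows us to choose the coefficients so that $F$ is unimodular at all primes at once.

\subsection{Displacing flats}
Both constructions rest on one lemma. A \emph{flat} is an affine subspace of $\RR^N$ which is a $\Gamma$-rational polyhedron. Let $\cE$ be a finite set of flats which is closed under nonempty intersections, and fix a point $e_E\in E\cap\Gamma^N$ for each $E\in\cE$.

A $\QQ$-linear map $\lambda\colon\Gamma\to\Gamma$ acts on $\Gamma^N$ coordinatewise. We put
\[
E^\lambda=\lambda(e_E)+\Lin(E).
\]
The space $\Lin(E)$ is defined by linear equations with integer coefficients, so $\lambda$ preserves $\Lin(E)\cap\Gamma^N$. Hence $E^\lambda$ does not depend on the choice of $e_E$. In particular, $E_1\subseteq E_2$ implies $E_1^\lambda\subseteq E_2^\lambda$.

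\begin{Lemma}\label{lem:flats}
There is a constant $C$, depending only on $\cE$, with the following property. For every $\QQ$-linear map $\lambda\colon\Gamma\to\Gamma$ with $|\lambda(e_E)|\leq1$ for all $E\in\cE$, there is $\xi\in\cR(\RR^N)^N$ which is bounded by $C$, is $C$-Lipschitz, and satisfies
\[
\xi(E)\subseteq E^\lambda\qquad\text{for all }E\in\cE.
\]
\end{Lemma}

\begin{proof}
We may assume that $\cE$ is nonempty. List its members as $E_1,\dots,E_r$ in order of nondecreasing dimension, and write $e_i=e_{E_i}$. Choose integer matrices $\pi_i$ with $\pi_i^2=\pi_i$ and $\ker\pi_i=\Lin(E_i)$. Thus $y\in E_i^\lambda$ if and only if $\pi_i(\lambda(e_i)-y)=0$.

We construct maps $\xi_i\in\cR(\RR^N)^N$ with $\xi_i(E_j)\subseteq E_j^\lambda$ for $j\leq i$, whose supremum norms and Lipschitz constants are bounded independently of $\lambda$. Let $\xi_1$ be the constant $\lambda(e_1)$. Given $\xi_{i-1}$, set
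\[
\eta=\pi_i\bigl(\lambda(e_i)-\xi_{i-1}\bigr).
\]
Its supremum norm and Lipschitz constant are again bounded independently of $\lambda$.

Let $j<i$. If $E_i$ meets $E_j$, the intersection has smaller dimension than $E_i$, so it equals $E_h$ for some $h<i$. Since $\xi_{i-1}(E_h)\subseteq E_h^\lambda\subseteq E_i^\lambda$, the map $\eta$ vanishes on $E_i\cap E_j$. By \eqref{eq:meet}, there is a positive integer $k$, independent of $\lambda$, such that
\[
|\eta|\leq k\,\delta_{E_j}\qquad\text{on }E_i.
\]
If $E_i$ and $E_j$ are disjoint, the same estimate follows from \eqref{eq:disjoint} and the bound on $|\eta|$. Take one $k$ for all $j<i$, put $\delta=k\min_{j<i}\delta_{E_j}$, and define
\[
\xi_i=\xi_{i-1}+\max\bigl(-\delta,\min(\eta,\delta)\bigr),
\]
where the truncation is applied to each coordinate of $\eta$.

On $E_j$ with $j<i$ we have $\delta=0$, so $\xi_i=\xi_{i-1}$. On $E_i$ we have $\xi_i=\xi_{i-1}+\eta$, and therefore $\pi_i(\lambda(e_i)-\xi_i)=\eta-\pi_i\eta=0$. The truncated map is bounded by $|\eta|$, and its Lipschitz constant is at most the larger of those of $\eta$ and $\delta$. This completes the induction, and we take $\xi=\xi_r$.
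\end{proof}

\subsection{Construction of $G$}
The given embedding of $P$ has arbitrary real slopes and arbitrary real pieces. We first move $P$ to a polyhedral set defined over $\QQ$, and then approximate the embedding there.

\begin{Lemma}\label{lem:toQ}
Assume that $\QQ\subseteq\Gamma$. There is a bi-Lipschitz homeomorphism $\Theta$ of $\RR^N$ such that $k\Theta\in\cR(\RR^N)^N$ for some positive integer $k$, and $\Theta(P)$ is a $\QQ$-rational polyhedral set.
\end{Lemma}

\begin{proof}
Write $P$ as a union of intersections of half-spaces $\{\ell_j\geq0\}$, with finitely many nonconstant integral affine functions $\ell_j=\langle m_j,\cdot\,\rangle+c_j$. Let $\cE$ consist of the hyperplanes $\{\ell_j=0\}$ and their nonempty intersections. Let $C$ be as in Lemma~\ref{lem:flats}, and fix an integer $k>C$.

There is a $\QQ$-linear map $\mu\colon\Gamma\to\QQ$ with $|\mu(e_E)-e_E|\leq1/k$ for all $E\in\cE$. To obtain one, choose a $\QQ$-basis of the span of the coordinates of the $e_E$, send each basis element to a sufficiently close rational number, and extend linearly to $\Gamma$. Apply Lemma~\ref{lem:flats} to $\lambda=k(\mu-\id)$, and set
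\[
\Theta=\id+k^{-1}\xi.
\]
As $k^{-1}\xi$ is a contraction, $\Theta$ is a bi-Lipschitz homeomorphism of $\RR^N$.

Let $E=\{\ell_j=0\}$. We have $k^{-1}\xi(E)\subseteq\mu(e_E)-e_E+\Lin(E)$, so $\Theta$ maps $E$ into
\[
E^\mu=\{\langle m_j,\cdot\,\rangle+\mu(c_j)=0\}.
\]
It maps $E$ onto $E^\mu$, because after a translation its restriction to $E$ is the identity plus a contraction with values in $\Lin(E)$. Since $\Theta$ is a homeomorphism at bounded distance from the identity, it maps $\{\ell_j\geq0\}$ onto $\{\langle m_j,\cdot\,\rangle+\mu(c_j)\geq0\}$. Hence $\Theta(P)$ is $\QQ$-rational.
\end{proof}

The next lemma uses the device of moving the vertices of a triangulation to rational points, which is due to Beynon \cite{Bey77}. We apply it to a cone, in order to keep control at infinity.

\begin{Lemma}\label{lem:beynon}
Suppose that a $\QQ$-rational polyhedral set $Q\subseteq\RR^N$ has a bi-Lipschitz PL embedding $g$ in $\RR^n$. Then it has one which is affine with rational coefficients on each of finitely many $\QQ$-rational pieces.
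\end{Lemma}

\begin{proof}
Let $t$ be the last coordinate on $\RR^{N+1}$. For a subset $Y\subseteq\RR^N$, let $\widehat Y$ be the closure of the cone over $Y\times\{1\}$. Then $\widehat Q$ is a finite union of rational polyhedral cones. It is also the union of the cones $\widehat\sigma$, where $\sigma$ runs over the pieces of $g$.

Write $g(x)=A_\sigma x+b_\sigma$ on $\sigma$, and define $\widehat g(x,t)=(A_\sigma x+tb_\sigma,t)$ on $\widehat\sigma$. On $\{t>0\}$ these formulas are compatible and define an injective map. The same holds on $\{t=0\}$. Indeed, let $v$ and $w$ be recession directions of pieces $\sigma$ and $\tau$, and let $x\in\sigma$, $y\in\tau$. Apply the bi-Lipschitz inequalities for $g$ to $x+Tv$ and $y+Tw$, divide by $T$, and let $T\to\infty$. This gives
\[
c\,|v-w|\leq|A_\sigma v-A_\tau w|\leq c^{-1}|v-w|
\]
with $c>0$. Thus $\widehat g\colon\widehat Q\to\RR^{n+1}$ is well defined and injective. It is bi-Lipschitz by Lemma~\ref{lem:lipschitz}.

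Choose finitely many rational linear forms on $\RR^{N+1}$, including $t$, whose signs at a point determine whether it belongs to $\widehat Q$. Choose a complete simplicial fan, not necessarily rational, such that each $\widehat\sigma$ is a union of its cones, and none of the forms takes both positive and negative values on one cone. Let $v_i$ be generators of its rays. Let $y_i$ be the function which is linear on each cone and satisfies $y_i(v_j)=1$ for $j=i$ and $y_i(v_j)=0$ otherwise. The $y_i$ are nonnegative and Lipschitz, and
\[
\id=\sum_iy_i\,v_i\quad\text{on }\RR^{N+1},\qquad
\widehat g=\sum_{v_i\in\widehat Q}y_i\,\widehat g(v_i)\quad\text{on }\widehat Q.
\]

Pick rational vectors $v_i'$ close to $v_i$ at which each chosen form has the same sign, positive, negative or zero, as at $v_i$. This is possible because the sign conditions define a relatively open subset of a rational subspace. For $v_i\in\widehat Q$, pick rational vectors $w_i'$ close to $\widehat g(v_i)$ with last coordinate $t(v_i')$. Set
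\[
\alpha=\sum_iy_i\,v_i'\quad\text{on }\RR^{N+1},\qquad
\beta=\sum_{v_i\in\widehat Q}y_i\,w_i'\quad\text{on }\widehat Q.
\]
For close enough choices, $\alpha-\id$ and $\beta-\widehat g$ have arbitrarily small Lipschitz constants. So $\alpha$ is a bi-Lipschitz homeomorphism of $\RR^{N+1}$, and $\beta$ is bi-Lipschitz. The map $\alpha$ preserves the sign of each chosen form at every point, so $\alpha(\widehat Q)=\widehat Q$.

The images under $\alpha$ of the cones in $\widehat Q$ are rational simplicial cones. On each of them, $\beta\circ\alpha^{-1}$ is linear and sends the generators $v_i'$ to the $w_i'$. Therefore it has rational coefficients and preserves the last coordinate. Its restriction to $\{t=1\}$ gives the required embedding.
\end{proof}

\begin{Proposition}\label{prop:G}
There is a bi-Lipschitz map $G\in\cR(P)^n$.
\end{Proposition}

\begin{proof}
Dividing $P$ and $\Gamma$ by a positive element of $\Gamma$, we may assume that $\QQ\subseteq\Gamma$. Let $\Theta$ be as in Lemma~\ref{lem:toQ}. Composing $\Theta^{-1}$ with the given embedding of $P$ gives a bi-Lipschitz PL embedding of $Q=\Theta(P)$ in $\RR^n$. Let $g'$ be the embedding of $Q$ provided by Lemma~\ref{lem:beynon}. Then $g'\circ\Theta$ is bi-Lipschitz on $P$. It has finitely many $\Gamma$-rational pieces, with rational linear parts and with constant terms in $\Gamma^n$. A positive integer multiple of it is integral PL, and belongs to $\cR(P)^n$ by Lemma~\ref{lem:rat}.
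\end{proof}

\subsection{Construction of $H_p$}
Here we use only the inequality $n\geq s$. We begin with unions of linear subspaces, which can be folded unimodularly by sorting coordinates.

\begin{Lemma}\label{lem:fold}
Let $V\subseteq\RR^N$ be a finite union of rational linear subspaces of dimension at most $n$. There is $Z\in\cR(\RR^N)^n$ whose restriction to $V$ is unimodular.
\end{Lemma}

\begin{proof}
By toric resolution of singularities \cite[\S2.6]{Ful93}, there is a complete regular fan in $\RR^N$ such that each of the subspaces is a union of its cones. For each ray $\rho$, let $y_\rho$ be the function which is linear on each cone, equals $1$ at the primitive generator of $\rho$, and vanishes on all other rays. These functions are nonnegative. They are integral PL because the fan is regular, and so they belong to $\cR(\RR^N)$ by Lemmas~\ref{lem:lipschitz} and~\ref{lem:rat}.

Add copies of the zero function, if necessary, so that the family $(y_\rho)$ has at least $n$ members. Let $z_i(x)$ be the $i$th largest of the numbers $y_\rho(x)$, that is,
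\[
z_i=\max_{|J|=i}\ \min_{\rho\in J}y_\rho\in\cR(\RR^N).
\]
Put $Z=(z_1,\dots,z_n)$. Let $\kappa\subseteq V$ be a cone of the fan, and let $\rho_1,\dots,\rho_m$ be its rays in any order. Note that $m\leq n$. On the subcone of $\kappa$ where $y_{\rho_1}\geq\dots\geq y_{\rho_m}$, we have
\[
Z=(y_{\rho_1},\dots,y_{\rho_m},0,\dots,0).
\]
The functions $y_{\rho_1},\dots,y_{\rho_m}$ restrict to a basis of $\Hom(N_\kappa,\ZZ)$, so $Z$ is unimodular on this subcone. Such subcones cover $V$.
\end{proof}

To pass to general $P$, we move all its pieces into linear subspaces by a map whose linear parts are congruent to the identity.

\begin{Proposition}\label{prop:H}
For every prime $p$, there is a $p$-unimodular map $H_p\in\cR(P)^n$.
\end{Proposition}

\begin{proof}
Write $P$ as a finite union of $\Gamma$-rational polyhedra. Let $\cE$ consist of their affine hulls and the nonempty intersections of these. Put $V=\bigcup_{E\in\cE}\Lin(E)$, and let $Z$ be as in Lemma~\ref{lem:fold}.

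Let $M$ be a positive multiple of $p$ with $M\geq|e_E|$ for all $E\in\cE$. Apply Lemma~\ref{lem:flats} with $\lambda$ equal to multiplication by $1/M$. The resulting map $\xi$ satisfies $M\xi(E)\subseteq E$ for all $E\in\cE$. Therefore
\[
\theta=\id-M\xi\in\cR(\RR^N)^N
\]
maps each $E$ into $\Lin(E)$, and so maps $P$ into $V$. We set $H_p=Z\circ\theta$.

Cover $P$ by finitely many $\Gamma$-rational polyhedra $\sigma$ such that $\xi$ is integral affine on $\sigma$, and $\theta(\sigma)$ lies in a piece $\kappa\subseteq V$ on which $Z$ is unimodular. Then $dH_p$ is the composition
\[
N_\sigma\xrightarrow{\ d\theta\ }N_\kappa\xrightarrow{\ dZ\ }\ZZ^n.
\]
The first map, followed by the inclusion $N_\kappa\subseteq\ZZ^N$, is congruent modulo $p$ to the inclusion $N_\sigma\subseteq\ZZ^N$. So the first map is injective modulo $p$. The second is injective modulo $p$ by the choice of $\kappa$.
\end{proof}

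\subsection{Proof of Theorem~\ref{thm:polyhedral}}
We need a form of strong approximation for affine space minus a subset of codimension two. Statements of this kind go back to Ekedahl's sieve \cite{Eke91}; the one we use has a direct proof. We say that an ideal \emph{vanishes} at a point if all its elements do.

\begin{Lemma}\label{lem:sieve}
Let $r\geq1$, and let $I\subseteq\ZZ[a_1,\dots,a_r]$ be an ideal whose zero set in $\CC^r$ is empty or has codimension at least two. Assume that for each prime $p$ there is a point of $\FF_p^r$ at which $I$ does not vanish. Then every nonempty open cone $\Omega\subseteq\RR^r$ contains a point $a\in\ZZ^r$ such that, for every prime $p$, the ideal $I$ does not vanish at $a\bmod p$.
\end{Lemma}

\begin{proof}
Choose $h\in I$ of total degree $e\geq1$. No irreducible factor of $h$ in $\QQ[a_1,\dots,a_r]$ divides all elements of $I$. By prime avoidance, there is $h'\in I$ which is coprime to $h$ over $\QQ$.

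Choose a primitive integer vector in $\Omega$ at which the top-degree part of $h$ is nonzero. After a change of basis of $\ZZ^r$, this is the last basis vector. Write $a=(a',a_r)$. Then $h$ has degree $e$ in $a_r$, and its leading coefficient is a nonzero integer $c$. The resultant $R(a')$ of $h$ and $h'$ with respect to $a_r$ is a nonzero element of $I\cap\ZZ[a']$.

Let $L_0$ be the finite set of primes $p$ with $p\leq e$ or $p\mid c$. For $p\in L_0$, choose a point $b_p\in\FF_p^r$ at which $I$ does not vanish. Choose $a'\in\ZZ^{r-1}$ which agrees modulo $p$ with the first $r-1$ coordinates of $b_p$ for each $p\in L_0$, and which satisfies $R(a')\neq0$. This is possible because congruence classes are Zariski dense.

Let $L_1$ be the finite set of primes outside $L_0$ which divide $R(a')$. For $p\in L_1$, the polynomial $h(a',\cdot\,)$ has degree $e<p$ modulo $p$, so it is nonzero at some element of $\FF_p$. By the Chinese remainder theorem, there are arbitrarily large integers $a_r$ such that $a\equiv b_p\pmod p$ for $p\in L_0$, and $h(a)\not\equiv0\pmod p$ for $p\in L_1$. For all other primes, $R(a')\not\equiv0\pmod p$. Finally, $a\in\Omega$ when $a_r$ is large.
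\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:polyhedral}]
If $\cR(P)$ has $n$ generators, they define a bi-Lipschitz PL embedding by Proposition~\ref{prop:generators}.

Conversely, assume that $P$ has a bi-Lipschitz PL embedding in $\RR^n$. Write $P$ as a finite union of $\Gamma$-rational polyhedra $\sigma$. Since $n\geq s$, there is an integer $n\times N$ matrix $A_0$ which is injective on each $\Lin(\sigma)$. It is injective modulo $p$ on each $N_\sigma$ for all primes $p$ outside a finite set $L$. Take $G$ from Proposition~\ref{prop:G}, and $H_p$ for $p\in L$ from Proposition~\ref{prop:H}. For
\[
a=\bigl(a_0,(a_p)_{p\in L},A\bigr)\in\RR^r,\qquad r=1+|L|+nN,
\]
let $F_a\colon P\to\RR^n$ be the map defined by \eqref{eq:ansatz}. If $a\in\ZZ^r$, then $F_a\in\cR(P)^n$.

By taking intersections of pieces, we cover $P$ by finitely many $\Gamma$-rational polyhedra $\tau$ with the following properties:
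\begin{itemize}
\item each $\tau$ is contained in some $\sigma$;
\item $G$ and all the $H_p$, $p\in L$, are integral affine on $\tau$;
\item $dH_p\colon N_\tau\to\ZZ^n$ is injective modulo $p$ for each $p\in L$.
\end{itemize}
In a basis of $N_\tau$, the linear part of $F_a$ on $\tau$ is an $n\times\dim\tau$ matrix whose entries are linear forms in $a$ with integer coefficients. Let $I_\tau$ be the ideal generated by its maximal minors, with $I_\tau=(1)$ if $\tau$ is a point, and let $I=\prod_\tau I_\tau$. The ideal $I$ does not vanish at a point with coordinates in a field if and only if all these matrices are injective there. We check the hypotheses of Lemma~\ref{lem:sieve}.

\smallskip
\noindent\emph{Codimension.}
The linear map $\CC^r\to\Hom(N_\tau,\CC^n)$, $a\mapsto dF_a$, is surjective, as one sees by varying $A$ alone. For $\dim\tau\geq1$, the noninjective homomorphisms form a subvariety of codimension
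\[
n-\dim\tau+1\geq n-s+1\geq2.
\]
So the zero set of $I$ in $\CC^r$ is empty or has codimension at least two.

\smallskip
\noindent\emph{Points modulo $p$.}
If $p\in L$, then $I$ does not vanish modulo $p$ at the point $a$ with $a_p=1$ and all other coordinates zero, where $F_a=H_p$. If $p\notin L$, it does not vanish modulo $p$ at $a=(0,0,A_0)$, because each $N_\tau$ is a direct summand of some $N_\sigma$.

\smallskip
\noindent\emph{The cone.}
Choose $c>0$ with $|G(x)-G(y)|\geq c|x-y|$ on $P$. For all $a$ in a small open neighborhood of $(1,0,\dots,0)$, the map $F_a-G$ has Lipschitz constant less than $c$, and so $F_a$ is bi-Lipschitz. The same then holds on the open cone $\Omega$ spanned by this neighborhood.

\smallskip
Lemma~\ref{lem:sieve} gives $a\in\Omega\cap\ZZ^r$ such that $dF_a$ is injective modulo every prime on every $N_\tau$. The map $F_a\in\cR(P)^n$ is unimodular and bi-Lipschitz. Its components generate $\cR(P)$ by Proposition~\ref{prop:generators}.
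\end{proof}

\section{Optimal faithful tropicalization}\label{sec:applications}

We return to the setting of the introduction. The value group $\Gamma$ is nonzero and divisible, so the previous section applies. We fix a chart of the skeleton $S$, and use it to identify $S$ with a $\Gamma$-rational polyhedral set $P\subseteq\RR^N$ and $\cT(S)$ with $\cR(P)$.

\subsection{Proof of Theorem~\ref{thm:criterion}}
Every element of $\cR(P)$ is the tropicalization of a nonzero rational function. So (1) and (2) are equivalent by Theorem~\ref{thm:polyhedral}. By Proposition~\ref{prop:generators}, generators define a unimodular bi-Lipschitz map, and hence a faithful tropicalization. This gives the implication $(2)\Rightarrow(4)$, and $(4)\Rightarrow(3)$ is clear. If $S$ is compact, then $(3)\Rightarrow(1)$ by Lemma~\ref{lem:lipschitz}. \qed

\subsection{Proof of Theorem~\ref{thm:whitney}}
Write $P$ as a finite union of polyhedra. For any two of them, $\sigma$ and $\tau$, the linear span $W_{\sigma\tau}$ of $\sigma-\tau$ has dimension at most $2s+1$. A general linear map $B\colon\RR^N\to\RR^{2s+1}$ is injective on each of these finitely many subspaces. Hence there is $c>0$ with $|Bw|\geq c|w|$ on their union, which contains all differences of points of $P$. Thus $B$ is a bi-Lipschitz PL embedding of $P$. Theorem~\ref{thm:criterion}, with $n=2s+1$, proves the first assertion.

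For the second, let $\varpi\in K^\times$ have positive valuation. Choose linear forms $l_1,\dots,l_5$ in three variables over the valuation ring of $K$, whose reductions define five lines in general position. Choose a general quintic form $q$ over this ring, whose reduction is nonzero at the ten intersection points of the lines. The equation
\[
l_1l_2l_3l_4l_5+\varpi q=0
\]
defines a strictly semistable model of a smooth plane curve $C$. Its dual graph is the complete graph $K_5$. The $d$-fold product of this model is a strictly polystable model of $X=C^d$, whose skeleton $S$ is homeomorphic to $(K_5)^d$ \cite{Ber99}. By a theorem of Skopenkov \cite[Theorem~1]{Sko03}, there is no injective continuous map $(K_5)^d\to\RR^{2d}$. So no $2d$ rational functions have injective tropicalization on $S$. In particular, they neither faithfully tropicalize $S$ nor generate $\cT(S)$. \qed

\subsection{Proof of Theorem~\ref{thm:projective}}
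In case (2), put $n=2d+1$. Recall that $s\leq d$. In both cases, Theorems~\ref{thm:criterion} and~\ref{thm:whitney} give functions $f_1,\dots,f_n$ which faithfully tropicalize $S$; we append copies of the constant $1$ if necessary.

Taking a common denominator in a homogeneous coordinate ring of $X$, we write $f_i=t_i/t_0$, where $t_0,\dots,t_n$ are nonzero elements of $W=H^0(X,\mathscr L)$ and $\mathscr L$ is very ample. Let $w_1,\dots,w_m$ be a basis of $W$. Since $S$ is compact, there is a constant $C$ with $\trop(w_j/t_i)\geq-C$ on $S$ for all $i$ and $j$. Consider the sections
\[
t_i'=t_i+\sum_{j=1}^mc_{ij}w_j,\qquad\text{with }c_{ij}\in K^\times\text{ and }\val(c_{ij})>C.
\]
On $S$ we have $\trop(t_i'/t_i)=0$, and therefore $\trop(t_i'/t_0')=\trop(f_i)$. So the functions $t_i'/t_0'$ faithfully tropicalize $S$.

The tuples $(t_0',\dots,t_n')$ obtained in this way are Zariski dense in $W^{n+1}$. By the classical theorems on generic projections, a general tuple in $W^{n+1}$ defines a morphism $X\to\PP^n$ which is finite and birational onto its image if $n>d$, and is a closed immersion if $X$ is smooth and $n\geq2d+1$. We choose the $c_{ij}$ accordingly. \qed

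\subsection{Proof of Corollary~\ref{cor:examples}}
A finite graph is planar if and only if it has a PL embedding in $\RR^2$, so (1) is the case $s=1$, $n=2$ of Theorem~\ref{thm:criterion}.

A PL sphere of dimension $s$ has a PL embedding in $\RR^{s+1}$. By invariance of domain it has none in $\RR^s$. This proves (2).

The canonical skeleton of $A$ is a real torus of dimension $r$. It has a PL embedding in $\RR^{r+1}$: this is clear for $r=1$, and the inductive step follows from a PL embedding $\RR^r\times S^1\to\RR^{r+1}$ on compact subsets. Again by invariance of domain, it has none in $\RR^r$. Theorem~\ref{thm:criterion} gives the first assertion of (3). As $r\leq g$, Theorem~\ref{thm:projective}(1) applies with $n=g+1$ and gives the second. \qed

\subsection{An undecidability result}
Theorem~\ref{thm:polyhedral} also shows that the least number of generators cannot be computed in general. For a finite simplicial complex $\Delta$ with $N$ vertices, let $|\Delta|\subseteq\RR^N$ be its realization as a union of faces of the standard simplex. Take $\Gamma=\QQ$.

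\begin{Corollary}
There is no algorithm which, given a finite simplicial complex $\Delta$ of dimension at most four, decides whether $\cR(|\Delta|)$ is generated over $\QQ$ by five elements.
\end{Corollary}

\begin{proof}
By Theorem~\ref{thm:polyhedral} and Lemma~\ref{lem:lipschitz}, five generators exist if and only if $|\Delta|$ has a PL embedding in $\RR^5$. Matou\v{s}ek, Tancer and Wagner \cite{MTW11} proved that this property is undecidable for complexes of dimension at most four.
\end{proof}

\end{document}
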